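\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Fact}[Thm]{Fact}

\newcommand{\Th}{\operatorname{Th}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Q}{\mathbb{Q}}

\title{Mekler's construction and dividing lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Mekler group and its graph exhibit the same patterns of consistency and inconsistency, up to a partition of the parameters into countably many pieces. From this and a companion theorem on definable relations, we deduce that Mekler's construction preserves NSOP, NSOP$_n$ for every $n$, and the maximality properties PM$^{(k)}$, PM and SM. It also preserves the position of a theory in Keisler's order and in the interpretability order. The partition cannot be omitted: we give a straightly definable dividing line, between stability and NIP and closed under disjoint unions, which the construction does not preserve.
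\end{abstract}

\maketitle

\section{Introduction}

An infinite structure in a finite relational language can be replaced, up to bi-interpretation, by a nice graph $C$ \cite[Theorem 5.5.1, Exercise 5.5.9]{Hod}. Mekler \cite{Mek} attached to such a graph a nilpotent group $G(C)$ which interprets $C$, and proved that the two have the same stability spectrum. The group is in general not interpretable in the graph, so one has to ask which other properties survive.

Preservation is known for simplicity (Baudisch and Pentzel, see \cite{Bau}), for NIP, $k$-dependence and NTP$_2$ (Chernikov and Hempel \cite{CH}), and for NTP$_1$ and NSOP$_1$ (Ahn \cite{Ahn}). It was later proved for NATP \cite{AKL}, for NCTP and NBTP \cite{AK}, and by Boissonneau, Papadopoulos and Touchard for dividing lines given by a collapse of indiscernibles \cite{BPT}. Since SOP$_1$, SOP$_2$ and SOP$_3$ coincide \cite{Mut,Che}, Ahn's theorem now covers the SOP$_n$ hierarchy up to $n=3$. We know of no earlier result on Mekler groups for $n\geq4$ or for the strict order property. The closest is Ramsey's theorem that a coding of graphs in PAC fields preserves NSOP$_n$ \cite{Ram}.

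The order and tree properties are \emph{straightly definable} in the sense of Shelah \cite{Sh702}: they say that the instances of a formula follow a prescribed pattern of consistency and inconsistency (see \cite{Bai}, and \cite{DM} for SOP$_n$). So the natural statement to aim for is that every straightly definable dividing line is preserved. In this paper we show that this is true up to countable partitions, and false without them.

\begin{Thm}\label{main}
Let $C$ be an infinite nice graph, $T_C=\Th(C)$ and $T_G=\Th(G(C))$.
\begin{enumerate}[(1)]
\item If $T_G$ exhibits a pattern, then its index set is the union of a chain $I_1\subseteq I_2\subseteq\cdots$ such that $T_C$ exhibits the restriction of the pattern to each $I_n$.
\item Each of the following holds of $T_G$ if and only if it holds of $T_C$: the strict order property; SOP$_n$, for any $n\geq3$; PM$^{(k)}$, for any $k\geq2$; PM; SM; having a $(k,1,1)$-weave of depth $\omega$; having an infinite $k$-grid.
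\item $T_C$ and $T_G$ are equivalent in Keisler's order and in the interpretability order $\unlhd^*_1$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{main2}
There is a straightly definable property which is implied by IP, implies instability, holds of a disjoint union of two theories only if it holds of one of them, and is not preserved by Mekler's construction.
\end{Thm}

As in \cite{CH} and \cite{Ahn}, we write parameters as words in a transversal and sort them by length. Those proofs continue with a characterization of the given property by indiscernibles. We show instead that once the length of the parameters is bounded, the length of the \emph{realizations} can be bounded as well, and that a single formula of the graph then reproduces the whole pattern. What remains for an individual property is a short colouring argument. In particular, the known results on tree properties follow together from Corollary \ref{indiv pres}. We do not give an exact description of the patterns that are preserved.

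One consequence is that nilpotent pure groups of class $2$ separate all levels of the hierarchies SOP$_n$ ($n\geq 3$) and PM$^{(k)}$, and meet infinitely many classes of Keisler's order (Corollary \ref{groups}).

Section 2 introduces patterns and contains the colouring arguments. Section 3 studies the property in Theorem \ref{main2}. In Section 4 we recall Mekler's structure theorem and translate formulas of the group into formulas of the graph. Theorem \ref{main} is proved in Section 5, and Theorem \ref{main2} in Section 6.

\section{Patterns}

\begin{Def}[\cite{Sh702,Bai}]
A \emph{condition} on a set $I$ is a pair $(U,V)$ of finite subsets of $I$. Given a formula $\varphi(x;y)$ and parameters $(b_i)_{i\in I}$, we call $(U,V)$ \emph{consistent} if
\[\{\varphi(x;b_i)\mid i\in U\}\cup\{\neg\varphi(x;b_i)\mid i\in V\}\]
is consistent. A \emph{pattern} $P$ on $I$ consists of two sets of conditions, $\mathrm{Con}(P)$ and $\mathrm{Inc}(P)$. The formula $\varphi$ \emph{exhibits} $P$ if, for some parameters, all conditions in $\mathrm{Con}(P)$ are consistent and none in $\mathrm{Inc}(P)$ is. A theory exhibits $P$ if one of its formulas does. Properties of this form are called \emph{straightly definable}.
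\end{Def}

For $J\subseteq I$, the restriction $P|J$ consists of the conditions of $P$ which are conditions on $J$. A \emph{morphism} $P\to P'$ is a map of index sets which takes $\mathrm{Con}(P)$ into $\mathrm{Con}(P')$ and $\mathrm{Inc}(P)$ into $\mathrm{Inc}(P')$. We write $P\preceq P'$ if every finite restriction of $P$ has a morphism to $P'$.

\begin{Rem}\label{basic}
\begin{enumerate}[(1)]
\item If $P\preceq P'$ and $\varphi$ exhibits $P'$, then $\varphi$ exhibits $P$, by compactness.
\item If $M$ is interpretable in $M'$ and $\Th(M)$ exhibits $P$, then so does $\Th(M')$. Indeed, pull the formula back along a definable surjection from a power of $M'$ onto $M$, and append the parameters of this surjection to each $b_i$.
\end{enumerate}
\end{Rem}

\begin{Def}
A pattern $P$ is \emph{countably indivisible} if there is a pattern $P^+\preceq P$ such that every colouring of the index set of $P^+$ with countably many colours has a colour class $J$ with $P\preceq P^+|J$.
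\end{Def}

We describe three large families of such patterns.

\begin{Def}
\begin{enumerate}[(1)]
\item A \emph{stretching} of $\omega^d$ is a product of $d$ strictly increasing maps from $\omega$ to the ordinals.
\item A \emph{stretching} of ${}^{<\omega}\omega$ is a map $f$ into a tree ${}^{<\kappa}\kappa$ such that for every $\eta$ there are a node $g(\eta)\unrhd f(\eta)$ and ordinals $\alpha(\eta,0)<\alpha(\eta,1)<\cdots$ with $f(\eta^\frown i)=g(\eta)^\frown\alpha(\eta,i)$.
\item A pattern $P$ on $\omega^d$ (resp.\ ${}^{<\omega}\omega$) is an \emph{array pattern} (resp.\ a \emph{tree pattern}) if every stretching of the index set into itself is a morphism $P\to P$.
\item Let $q<\omega$ and let $F\subseteq{}^\omega q$ be finite. A map $f:F\to{}^\omega q$ is a \emph{shift} if there are $\sigma\in{}^{<\omega}q$ and $n<\omega$ such that the strings $\eta|n$, $\eta\in F$, are distinct and $\sigma^\frown(\eta|n)\lhd f(\eta)$ for all $\eta\in F$. A pattern $P$ on ${}^\omega q$ is a \emph{branch pattern} if every such shift is a morphism $P|F\to P$.
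\end{enumerate}
\end{Def}

\begin{Rem}\label{list}
We refer to \cite[Section 2]{Kim} and \cite[Section 2]{AK} for the definitions of the following properties. The order property and IP are given by array patterns on $\omega$. TP$_2$ and Hanson's $k$-grids are given by array patterns on $\omega^2$.

A stretching of the tree preserves chains, antichains, sets of siblings, descending combs, left-leaning paths and right-veering paths. So TP, TP$_1$, ATP, CTP and BTP are given by tree patterns, one for each degree $k$ of inconsistency.

A shift preserves the order between the meets of distinct branches, and the directions taken at these meets. So Hanson's $(k,1,1)$-weaves are given by branch patterns with $q=4$.
\end{Rem}

The dense colour in the tree case below is an idea of D\v{z}amonja and Shelah \cite{DS}. It was applied to Mekler groups in \cite{Ahn}.

\begin{Prop}\label{indiv}
Array patterns, tree patterns and branch patterns are countably indivisible.
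\end{Prop}
\begin{proof}
Let $P$ be a branch pattern and take $P^+=P$. By the Baire category theorem, some colour class is dense among the branches through some $\sigma$. Every finite set has a shift into this class.

For an array pattern let $I^+=\kappa_1\times\dots\times\kappa_d$, where $\kappa_1=\aleph_1$ and $\kappa_{j+1}=(2^{\kappa_j})^+$. For a tree pattern let $I^+={}^{<\omega_1}\omega_1$. Let $\mathrm{Con}(P^+)$ and $\mathrm{Inc}(P^+)$ consist of the images of the corresponding conditions of $P$ under all stretchings into $I^+$.

We check that $P^+\preceq P$. The conditions in a finite restriction of $P^+$ are images, under finitely many stretchings $f_j$, of conditions on a finite set $F$ of the form $n^d$ or ${}^{\leq n}n$. Let $A$ be the finite set of ordinals which occur as coordinates in some $f_j(F)$ (for arrays), or as some $\alpha_j(\eta,i)$ with $\eta^\frown i\in F$ (for trees). Put $\rk(\alpha)=|A\cap\alpha|$. For arrays, let $\pi$ apply $\rk$ to each coordinate. For trees, let $L$ be the set of lengths of the nodes $g_j(\eta)$, $\eta\in F$, and let $\pi(\rho)$ list the numbers $\rk(\rho(l))$, $l\in L\cap\dom(\rho)$, in increasing order of $l$. In both cases each $\pi\circ f_j$ agrees on $F$ with a stretching of the index set of $P$ into itself. So $\pi$ gives the required morphism.

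It remains to find a monochromatic stretching for a colouring $c:I^+\to\omega$. For arrays use induction on $d$, the case $d=1$ being clear. Infinitely many values of the last coordinate induce the same colouring of $\kappa_1\times\dots\times\kappa_{d-1}$, and the induction hypothesis applies to that colouring.

For trees, let $c'(\rho)$ be a colour taken by infinitely many immediate successors of $\rho$. There are $n$ and $\rho_*$ such that every $\rho\unrhd\rho_*$ has an extension $\rho'$ with $c'(\rho')=n$. Otherwise we could choose $\rho_0\unlhd\rho_1\unlhd\cdots$ so that $c'$ omits $n$ on the extensions of $\rho_n$, and $c'(\bigcup_n\rho_n)$ would have no value. Choose $f(\langle\rangle)\unrhd\rho_*$ of colour $n$. Given $f(\eta)$, choose $g(\eta)\unrhd f(\eta)$ with $c'(g(\eta))=n$, and let the $f(\eta^\frown i)$ be an increasing sequence of immediate successors of $g(\eta)$ of colour $n$.
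\end{proof}

We regard a simplicial complex as a pattern, in which $(U,\emptyset)$ is required to be consistent if $U$ is a face and inconsistent otherwise. Singletons are always faces.

\begin{Def}[\cite{Bai}]
A theory is \emph{PM} if one formula exhibits all finite simplicial complexes. It is \emph{PM$^{(k)}$} if one formula exhibits all finite simplicial complexes whose minimal non-faces have size $k$. It is \emph{SM} if there is a formula $\varphi(x;y)$ such that every nonempty $S\subseteq 2^n$, for every $n$, is the set of all truth vectors $(\varphi(a;b_i))_{i<n}$ for some fixed $b_0,\dots,b_{n-1}$.
\end{Def}

Each of these is given by one pattern, the disjoint union of the finite patterns involved.

\begin{Prop}\label{pm}
The patterns for PM and PM$^{(k)}$ are countably indivisible.
\end{Prop}
\begin{proof}
List the relevant nonempty finite complexes as $K_0,K_1,\dots$, each infinitely often. Let $I^+$ be the product of their vertex sets. Call a finite $U\subseteq I^+$ a face if, for all $n$ and all strings $\sigma$ of length $n$, the set $\{\eta(n)\mid\sigma\lhd\eta\in U\}$ is a face of $K_n$. This defines a complex $P^+$. If the minimal non-faces of all $K_n$ have size $k$, then so do those of $P^+$. Hence $P^+\preceq P$.

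By the Baire category theorem, some colour class $J$ is dense above some string. For any large $n$, extend this string to a string $\sigma$ of length $n$, and choose a member of $J$ above $\sigma^\frown v$ for each vertex $v$ of $K_n$. These points induce a copy of $K_n$.
\end{proof}

\section{The middle order property}

For $u=(u^0,u^1)$ and $v=(v^0,v^1)$ in $\Q^2$, write $u\nearrow v$ if $u^0<v^0$ and $u^1<v^1$. Write $u\searrow v$ if $u^0<v^0$ and $u^1>v^1$.

\begin{Def}
Let $s,t\in(\Q^2)^m$ differ in exactly three coordinates $i<j<k$, with $s_i\nearrow t_i$ and $s_k\nearrow t_k$. The pair $(s,t)$ is \emph{positive} if $s_j\nearrow t_j$, and \emph{negative} if $s_j\searrow t_j$.

A formula $\varphi(x;y)$ has the \emph{middle order property} (MOP) if for every $m$ there are tuples $a_s,b_s$, $s\in(\Q^2)^m$, such that $\varphi(a_s;b_t)$ holds for all positive pairs and fails for all negative pairs. A theory has MOP if one of its formulas does.
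\end{Def}

MOP is straightly definable. The index set is $\bigsqcup_m(\Q^2)^m$, and $(U,V)$ is required to be consistent when there is $s$ such that $(s,t)$ is positive for all $t\in U$ and negative for all $t\in V$. No condition is required to be inconsistent, so IP implies MOP. Taking $m=3$ and varying only $s_2^1$ and $t_2^1$, we see that MOP implies the order property.

The definition resembles the distance-$r$ compositions of communication complexity \cite{FGHH}. The next proof is in the spirit of the Ramsey arguments in \cite{FHHH,FGHH}.

\begin{Lemma}\label{boolean}
If a Boolean combination of $\varphi_1(x;y),\dots,\varphi_q(x;y)$ has MOP, then some $\varphi_l$ or $\neg\varphi_l$ has MOP. In particular, if a disjoint union of two theories has MOP, then one of them does.
\end{Lemma}
\begin{proof}
Fix $n\geq3$. Choose $m$ so large that every colouring of the triples from $m$ with $4^q$ colours has a homogeneous set of size $n$. Take witnesses $a_s,b_t$ indexed by $(\Q^2)^m$, and let $\tau(s,t)\in2^q$ list the truth values of the $\varphi_l(a_s;b_t)$.

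By the product Ramsey theorem, we can shrink each of the $2m$ copies of $\Q$ to an $n$-element set so that $\tau(s,t)$ depends only on the order relations between corresponding entries of $s$ and $t$. Then each triple $i<j<k$ determines the value $\tau^+$ of $\tau$ on the positive pairs which differ there, and its value $\tau^-$ on the negative ones. Choose $n$ coordinates on whose triples $(\tau^+,\tau^-)$ is constant, and give the other coordinates fixed values.

The Boolean combination separates positive from negative pairs, so $\tau^+\neq\tau^-$. Hence some $\varphi_l$ or $\neg\varphi_l$ satisfies the definition of MOP on $(n\times n)^n$. The same formula occurs for infinitely many $n$, and it has MOP by compactness.

The last assertion holds because every formula of a disjoint union is equivalent to a Boolean combination of formulas of the two parts.
\end{proof}

\begin{Prop}\label{dlo}
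$\Th(\Q,<)$ does not have MOP.
\end{Prop}
\begin{proof}
Otherwise, by quantifier elimination and Lemma \ref{boolean}, some formula $z<z'$ or $z\leq z'$ has MOP, where $z,z'$ are among the variables $x,y$. So there are maps $F,F'$ from $(\Q^2)^4$ to a linear order, and a relation $\sqsubset$ which is either $<$ or $\leq$, such that $F(s)\sqsubset F'(t)$ holds for positive pairs and fails for negative pairs. (Reverse the order if necessary. If $z$ and $z'$ are on the same side, take one map constant and the other two-valued.) Consider
\begin{align*}
s&=((0,0),(0,0),(0,2),(0,0)), & t&=((1,1),(1,1),(1,3),(0,0)),\\
s'&=((0,0),(0,2),(0,0),(0,0)), & t'&=((0,0),(1,3),(1,1),(1,1)).
\end{align*}
The pairs $(s,t)$ and $(s',t')$ are positive, while $(s',t)$ and $(s,t')$ are negative. Thus
\[F(s)\leq F'(t)\leq F(s')\leq F'(t')\leq F(s),\]
and two of these inequalities are strict. This is a contradiction.
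\end{proof}

\section{Mekler's construction}

All languages from now on are countable. We call a structure \emph{big} if it is special and its cardinality $\kappa$ is a strong limit of uncountable cofinality. We use the following standard properties \cite[Section 10.4]{Hod}.
\begin{itemize}
\item An infinite structure has big elementary extensions of all sufficiently large such cardinalities.
\item A big structure is $\aleph_1$-saturated, and it realizes every finitely satisfiable set of formulas in $\kappa$ variables over finitely many parameters.
\item An infinite structure interpreted in it with finitely many parameters is big of the same cardinality.
\item Elementarily equivalent big structures of the same cardinality are isomorphic.
\end{itemize}

\begin{Def}[\cite{Mek}]
A graph with at least two vertices is \emph{nice} if it has no cycles of length $3$ or $4$, and for all vertices $a\neq b$ some vertex $c\neq a,b$ is adjacent to $a$ and not to $b$. Fix an odd prime $p$. The group $G(C)$ is presented, in the variety of groups of exponent $p$ and class at most $2$, by the vertices of $C$ and the relations that adjacent vertices commute.
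\end{Def}

Fix an infinite nice graph $C$, and let $T_C$ and $T_G$ be as in Theorem \ref{main}. Let $G\models T_G$ have centre $Z$. Write $g\sim h$ if $g$ and $h$ have the same centralizer, and $g\approx h$ if $h\in g^kZ$ for some $0<k<p$. A non-central $g$ is \emph{of type $1^\nu$} if its $\sim$-class is a single $\approx$-class and $g$ commutes with a non-central element outside this class.

The classes of elements of type $1^\nu$ form a graph $\Gamma(G)$, in which distinct classes are adjacent if their members commute. This graph is interpreted in $G$ and is a model of $T_C$. In $G(C)$ its vertices are the classes of the vertices of $C$, and the latter form a basis of $G(C)/Z$ \cite[Section A.3]{Hod}.

\begin{Def}
A \emph{slot} is a vertex of $\Gamma(G)$ or one of two symbols $\iota,\zeta$. To each slot $s$ we attach a subgroup $H_s$ and a subset $E_s$ of $G$:
\[
\begin{array}{c|l|l}
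s & H_s & E_s\\ \hline
v\in\Gamma(G) & \text{the centralizer of }v & \text{the elements of type }1^\nu\\
\iota & G & \text{the elements commuting with one of type }1^\nu\\
\zeta & Z & \text{the commutators}
\end{array}
\]
Let $Q_s(G)$ be the image of $H_s$ in $G/\langle E_s\rangle$. It is an $\mathbb F_p$-vector space. A \emph{basis} of $G$ consists of an element $x_v\in v$ for each vertex $v$, together with a set $Y_s\subseteq H_s$ for each slot $s$ which maps bijectively onto a basis of $Q_s(G)$.
\end{Def}

In the usual terminology, the $x_v$ form a $1^\nu$-transversal and $\bigcup_vY_v$ is a $p$-transversal, in which $Y_v$ is the set of elements with handle $x_v$. The set $Y_\iota$ is a $1^\iota$-transversal, and $Y_\zeta$ is a basis of the central direct factor. Mekler's structure theorem then reads as follows.

\begin{Fact}[{\cite[Theorem A.3.14, Corollary A.3.15]{Hod}, \cite[Section 2]{CH}}]\label{structure}
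Every $G\models T_G$ is presented, in the variety of groups of exponent $p$ and class at most $2$, by any basis and the following relations: $x_v$ commutes with $x_w$ when $v$ and $w$ are adjacent, $x_v$ commutes with the members of $Y_v$, and the members of $Y_\zeta$ are central.
\end{Fact}

Given a basis, the \emph{support} of $g\in G$ is the set of vertices $v$ such that the exponent sum of $x_v$ in $g$ is nonzero modulo $p$. The \emph{star} of $v$ consists of $v$ and its neighbours.

\begin{Rem}\label{support}
If $g$ commutes with $x_v$, then its support lies in the star of $v$. To see this, take $w$ outside the star, and map $G$ onto the free group of the variety on $x_v,x_w$ by killing the other generators. By niceness no vertex lies in all stars, so central elements have empty support. Hence an element of type $1^\nu$ has support of size one.
\end{Rem}

We now index the members of a basis by a structure interpreted in the graph.

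\begin{Def}
For $\Gamma\models T_C$, let
\[N(\Gamma)=\{1\}\sqcup\Gamma\sqcup\big((\Gamma\sqcup\{\iota,\zeta\})\times\Gamma\big).\]
We call $\{s\}\times\Gamma$ the \emph{fibre} over $s$. The structure $N(\Gamma)$ has predicates for $\{1\}$, $\Gamma$ and the fibres over $\iota$ and $\zeta$, the edge relation of $\Gamma$, and the first projection $\Gamma\times\Gamma\to\Gamma$.

The \emph{active} slots are $\zeta$, the vertices of infinite degree, and $\iota$ provided that $C$ is not a finite union of stars. Let $N_\infty$ be the union of $\{1\}$, $\Gamma$ and the fibres over active slots. Let $N_d$ be the union of $N_\infty$ and the fibres over vertices of degree at least $d$.
\end{Def}

The structure $N(\Gamma)$ is interpretable in $\Gamma$ without parameters. Each $N_d$ is definable, and $N_\infty=\bigcap_dN_d$.

\begin{Def}
Let $r\geq1$. An \emph{$r$-chart} of $G$ is a partial map $e:N(\Gamma(G))\to G$ such that
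\begin{enumerate}[(a)]
\item $e(1)=1$, and $e(v)\in v$ for every vertex $v$;
\item $e(s,l)\in H_s$ whenever it is defined;
\item no product $e(s,l_1)^{k_1}\cdots e(s,l_j)^{k_j}$, with $1\leq j\leq r$, distinct $l_i$ and $0<k_i<p$, is a product of at most $r$ members of $E_s$.
\end{enumerate}
A \emph{chart} is a map which is an $r$-chart for every $r$. Equivalently, it satisfies (a) and (b), and its values on each fibre are linearly independent in $Q_s(G)$. A chart is \emph{full} if its domain is $N_\infty$ and its values on $N_\infty\setminus\{1\}$ form a basis of $G$.
\end{Def}

Being an $r$-chart is a first-order property of $(G,e)$. This is a form of the type-definability of transversals in \cite[Proposition 2.18]{CH}.

\begin{Lemma}\label{words}
Let $G$ be big and fix a basis of $G$. For every $r$ there are $\ell<\omega$ and an $r$-chart $f$ with domain $N_\infty$, all of whose values are products of at most $\ell$ of the elements $x_v$.
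\end{Lemma}
\begin{proof}
Let $\kappa=|G|=|\Gamma(G)|$. Put $f(1)=1$ and $f(v)=x_v$. We treat each active slot separately.

If $v$ has infinite degree, it has $\kappa$ neighbours. Divide them into $\kappa$ blocks of size $r+1$, indexed by $l\in\Gamma(G)$, and let $f(v,l)$ be the product of the $x_w$ over the $l$-th block. A product as in (c) has support of size at least $r+1$. So (c) holds by Remark \ref{support}.

Suppose that $\iota$ is active. Two distinct vertices lie together in at most three stars, and $C$ is not a finite union of stars. So we can choose inductively an infinite set of vertices which meets every star in at most two points. As $\Gamma(G)$ is big, it has such a set $S$ of size $\kappa$. Define $f(\iota,l)$ as before, using disjoint blocks of size $2r+1$ from $S$. The support of a product of at most $r$ members of $E_\iota$ has at most $2r$ points in $S$. This gives (c).

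Finally, $C$ has no triangles, so it has an infinite independent set by Ramsey's theorem. Thus $\Gamma(G)$ has an independent set $J$ of size $\kappa$. Let each $f(\zeta,l)$ be a product of $r+1$ commutators $[x_v,x_w]$ with $v,w\in J$, where no vertex is used twice in the whole construction. Map $G$ onto the free group $F$ of the variety on $\{x_v\mid v\in J\}$, and identify $[F,F]$ with the exterior square of $F/[F,F]$. A product of at most $r$ commutators has an image of rank at most $2r$. A product as in (c) has an image of rank at least $2r+2$.
\end{proof}

\begin{Lemma}\label{dimension}
If $s$ is not active, then $Q_s(G)=0$. If $s$ is active and $G$ is big, then $Q_s(G)$ has dimension $|G|$.
\end{Lemma}
\begin{proof}
In $G(C)$, an element commuting with a vertex of degree $d$ is a product of at most $d+3$ elements of type $1^\nu$. If $C$ is a union of $j$ stars, then every element of $G(C)$ is a product of $j$ members of $E_\iota$. These statements are first-order, and they give the first assertion.

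If $s$ is active, consider the formulas saying that $|G|$ variables lie in $H_s$ and are independent in $Q_s(G)$. They are finitely satisfiable by Lemma \ref{words}, so they are realized in $G$.
\end{proof}

The case where $\iota$ is not active does occur. An example is the graph formed by infinitely many internally disjoint paths of length $3$ between two vertices.

Let $\mu_m$ be the map which divides a tuple of group elements into consecutive blocks of length $m$ and multiplies out each block.

\begin{Rem}\label{extend}
\begin{enumerate}[(1)]
\item By Lemma \ref{dimension}, the domain of a chart is contained in $N_\infty$. If $G$ is big, a chart which is defined on only finitely many points outside $\Gamma(G)$ extends to a full chart.
\item Suppose that every fibre has infinitely many points outside the domain of a chart $e$, and let $a$ be a finite tuple from $G$. Then $a=\mu_m(e'(u))$ for some chart $e'\supseteq e$, some $m$ and some tuple $u$. Indeed, extend the values of $e$ other than $1$ to a basis. By Fact \ref{structure}, the entries of $a$ are products of members of this basis. Assign unused points of the appropriate fibres to the finitely many new members which occur, and pad the products with $1$.
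\end{enumerate}
\end{Rem}

The next proposition is a uniform version of the automorphism lemma of Chernikov and Hempel \cite[Lemma 2.14]{CH}.

\begin{Prop}\label{translate}
For every group formula $\theta(z)$ there are a formula $\theta^\flat$ and a number $r$ such that, for every $G\models T_G$, every $r$-chart $e$ of $G$ and every tuple $u$ from $\dom(e)$,
\[G\models\theta(e(u))\iff N(\Gamma(G))\models\theta^\flat(u).\]
\end{Prop}
\begin{proof}
For $i=1,2$, let $e_i$ be a chart of $G_i$ and $u_i$ a tuple from its domain. Suppose that $u_1$ and $u_2$ have the same type in the structures $N(\Gamma(G_i))$. We claim that $e_1(u_1)$ and $e_2(u_2)$ have the same type.

We may assume that the structures $(G_i,e_i)$ are big of the same cardinality. By Remark \ref{extend}(1), we may then replace $e_i$ by a full chart with the same values on $u_i$. There is an isomorphism $h:N(\Gamma(G_1))\to N(\Gamma(G_2))$ taking $u_1$ to $u_2$, and it preserves $N_\infty$. By Fact \ref{structure}, the map $e_1(w)\mapsto e_2(h(w))$ extends to an isomorphism $G_1\to G_2$. This proves the claim.

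Charts form an elementary class. So the types in $N(\Gamma(G))$ of tuples $u$ for which $\theta(e(u))$ holds in some chart form a closed set, and likewise for $\neg\theta$. By the claim these two sets are disjoint, so a formula $\theta^\flat$ separates them. Thus the equivalence holds for all charts. By compactness it holds for all $r$-charts, for some $r$.
\end{proof}

\section{Preservation}

\begin{Thm}\label{partition}
Let $B$ be a subset of a model of $T_G$. There are a model $\Gamma\models T_C$, sets $B_1\subseteq B_2\subseteq\cdots$ with union $B$, and maps $c_n$ from $B_n$ to finite powers of $\Gamma$, with the following property. For every $n$ and every group formula $\varphi(x;y)$ there is a graph formula $\psi(x';y')$ such that the families
\[\big(\varphi(x;b)\big)_{b\in B_n^{|y|}}\quad\text{and}\quad\big(\psi(x';c_n(b))\big)_{b\in B_n^{|y|}}\]
have the same consistent conditions. Here $c_n$ is applied to each entry of $b$.
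\end{Thm}
\begin{proof}
Pass to a big elementary extension $G$ with $|G|>|B|$. Let $\Gamma=\Gamma(G)$, and let $e$ be a full chart. Write each $b\in B$ as a product of values of $e$, and let $D\subseteq N_\infty$ consist of $1$ and all the points used. Let $B_n$ be the set of $b$ for which the chosen product has length at most $n$. For $b\in B_n$ choose $c_n(b)\in D^n$ with $b=\mu_n(e(c_n(b)))$. For the moment we work in $N(\Gamma)$ in place of $\Gamma$.

Let $(G^*,e^*,D^*)$ be a big elementary extension of $(G,e,D)$, and write $N^*_d$ and $N^*_\infty$ for the sets $N_d$ and $N_\infty$ computed in $N(\Gamma(G^*))$. By elementarity, $e^*$ is a chart, $D^*\subseteq\dom(e^*)$, and
\begin{enumerate}[(i)]
\item every fibre is contained in $\dom(e^*)$ or disjoint from it;
\item every fibre has infinitely many points outside $D^*$.
\end{enumerate}
Note that $e^*$ need not be full.

Fix $n$ and $\varphi$, and put $j=|x|$, $k=|y|$. For $m\geq1$ let $\psi_m(u;c)$ be the translation of $\varphi(\mu_m(z);\mu_n(z'))$ given by Proposition \ref{translate}. Let $\Xi_m(a,u)$ be the following formula in the language of $(G,e,D)$:
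\[\forall c\in D^{nk}\ \big(\varphi(a;\mu_n(e(c)))\leftrightarrow\psi_m(u;c)\big).\]
By Proposition \ref{translate},
\begin{itemize}
\item[$(*)$] if a chart $e'$ of $G^*$ agrees with $e^*$ on $D^*$ and $a=\mu_m(e'(u))$, then $\Xi_m(a,u)$ holds in $(G^*,e^*,D^*)$.
\end{itemize}

\smallskip\noindent
\emph{Claim 1.} For every $m$ there is $d(m)$ such that $(G,e,D)$ satisfies
\[\forall u\in N_{d(m)}^{mj}\ \exists a\ \Xi_m(a,u).\]

Let $u$ be a tuple of length $mj$ from $N^*_\infty$. By (i), an entry of $u$ outside $\dom(e^*)$ lies in a fibre which is disjoint from $\dom(e^*)$. This fibre is over an active slot $s$, and $Q_s(G^*)$ has infinite dimension by Lemma \ref{dimension}. So $e^*$ extends to a chart defined on $u$, and $(*)$ gives $a$ with $\Xi_m(a,u)$. Thus the countable set of formulas
\[\{u\in N_d^{mj}\mid d<\omega\}\cup\{\neg\exists a\,\Xi_m(a,u)\}\]
is not realized in $(G^*,e^*,D^*)$. The claim follows by $\aleph_1$-saturation and elementarity.

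\smallskip\noindent
\emph{Claim 2.} There is $m_0$ such that $(G,e,D)$ satisfies
\[\forall a\bigvee_{m\leq m_0}\exists u\in N_{d(m)}^{mj}\ \Xi_m(a,u).\]

Let $a\in(G^*)^j$. By (ii), Remark \ref{extend}(2) applies to the restriction of $e^*$ to $\Gamma(G^*)\cup D^*$. So $a=\mu_m(e'(u))$ for some $m$, some $u$ and some chart $e'$ agreeing with $e^*$ on $D^*$. The entries of $u$ lie in $N^*_\infty\subseteq N^*_{d(m)}$, and $\Xi_m(a,u)$ holds by $(*)$. By $\aleph_1$-saturation, finitely many values of $m$ suffice for all $a$. The claim follows by elementarity.

\smallskip
Let $W$ be the disjoint union of the sets $N_{d(m)}^{mj}$ for $m\leq m_0$, and let $\psi$ be $\psi_m$ on the $m$-th part of $W$. By the two claims, the sets
\[\{b\in B_n^k\mid\varphi(a;b)\},\quad a\in G^j,\]
are exactly the sets
\[\{b\in B_n^k\mid\psi(u;c_n(b))\},\quad u\in W.\]
Finally, pull $\psi$ back along definable surjections from powers of $\Gamma$ onto $W$ and onto $N(\Gamma)$, and replace each $c_n(b)$ by a preimage.
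\end{proof}

If $\varphi$ and $(b_i)_{i\in I}$ exhibit a pattern in $T_G$, let $B$ be the set of entries of the $b_i$ and put $I_n=\{i\mid b_i\in B_n^{|y|}\}$. This gives Theorem \ref{main}(1).

\begin{Cor}\label{indiv pres}
$T_C$ and $T_G$ exhibit the same countably indivisible patterns. In particular they exhibit the same array, tree and branch patterns, and $T_C$ is PM (resp.\ PM$^{(k)}$) if and only if $T_G$ is.
\end{Cor}
\begin{proof}
One direction is Remark \ref{basic}(2). If $T_G$ exhibits $P$, then it exhibits $P^+$. Apply Theorem \ref{main}(1) to $P^+$, and colour each index by the least $n$ such that it lies in $I_n$. Some colour class $J$ has $P\preceq P^+|J$. Since $T_C$ exhibits $P^+|J$, it exhibits $P$. The rest follows from Propositions \ref{indiv} and \ref{pm}.
\end{proof}

By Remark \ref{list}, this covers weaves and grids. It also contains the known results for simplicity, NTP$_1$, NTP$_2$, NATP, NCTP and NBTP. For SM we use a different argument.

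\begin{Cor}
$T_C$ is SM if and only if $T_G$ is SM.
\end{Cor}
\begin{proof}
Again one direction is Remark \ref{basic}(2). Suppose that $\varphi$ witnesses SM in $T_G$. List all nonempty subsets of the finite cubes $2^n$, $n\geq 1$, as $S_0,S_1,\dots$. Regard $S=\prod_iS_i$ as a subset of $2^\omega$, by dividing $\omega$ into blocks. For $\alpha<\omega_1$ and for injections $h:\omega\to\omega_1$, put
\[A_\alpha=\{\xi\in2^{\omega_1}\mid\xi(\alpha)=1\},\qquad A_h=\{\xi\in2^{\omega_1}\mid\xi\circ h\in S\}.\]
Let $P$ be the pattern which records exactly which finite intersections of these sets and their complements are nonempty. By SM and compactness, $\varphi$ exhibits $P$.

Take sets $I_n$ as in Theorem \ref{main}(1). Some $I_n$ contains the range of an injection $h:\omega\to\omega_1$. After increasing $n$, it contains the index $h$ as well. Let $\psi$ and $(c_i)_{i\in I_n}$ exhibit $P|I_n$ in $T_C$. As $a$ ranges over the realizations of $\psi(x;c_h)$, the truth vectors of the formulas $\psi(a;c_{h(l)})$, with $l$ in the $i$-th block, form exactly the set $S_i$. Hence
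\[\chi(x;y,y',x')=\big(\psi(x;y')\wedge\psi(x;y)\big)\vee\big(\neg\psi(x;y')\wedge\psi(x';y)\big)\]
witnesses SM, where $y'$ is set to $c_h$ and $x'$ to a fixed realization of $\psi(x;c_h)$.
\end{proof}

We turn to the strict order property and its relatives. Here the long words of Lemma \ref{words} allow us to keep all universal sentences at once.

\begin{Thm}\label{relations}
Let $G\models T_G$ be big, and let $M$ be the set $G^k$ equipped with finitely many $\emptyset$-definable relations. Then $M$ is the union of a chain of substructures $A_1\subseteq A_2\subseteq\cdots$ such that each $A_n$ embeds in a substructure of $M$ which is interpretable in $\Gamma(G)$ without parameters.
\end{Thm}
\begin{proof}
Let $e$ be a full chart, and put $A_n=\mu_n(e(N_\infty^{nk}))$. Fix $n$. Choose $r$ so that Proposition \ref{translate} holds for all formulas $R(\mu_n(z_1),\dots,\mu_n(z_q))$, where $R$ is a relation of $M$ or equality. Take $f$ and $\ell$ from Lemma \ref{words}, for this $r$ and the basis given by $e$.

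Both $e$ and $f$ are $r$-charts. So $\mu_n(e(u))\mapsto\mu_n(f(u))$ is a well-defined embedding of $A_n$ in $M$. Its image lies in the substructure
\[M_n=\mu_{\ell n}\big(e\big((\{1\}\cup\Gamma(G))^{\ell nk}\big)\big).\]
By Proposition \ref{translate} again, equality and the relations of $M_n$ pull back to $\emptyset$-definable relations on $(\{1\}\cup\Gamma(G))^{\ell nk}$.
\end{proof}

An \emph{infinite chain} for a binary relation $R$ is a sequence of distinct elements $(a_i)_{i<\omega}$ with $R(a_i,a_j)$ for all $i<j$.

\begin{Cor}\label{sop}
Let $\Sigma$ be a set of universal sentences about a binary relation. Some model of $T_G$ interprets, without parameters, a model of $\Sigma$ with an infinite chain if and only if some model of $T_C$ does. In particular, $T_G$ has the strict order property (resp.\ SOP$_n$, $n\geq3$) if and only if $T_C$ does.
\end{Cor}
\begin{proof}
One direction holds because $\Gamma(G)$ is interpreted in $G$. Conversely, let $(X/E,R)\models\Sigma$ be interpreted in $G$, with $X\subseteq G^k$, and suppose that it has an infinite chain. We may take $G$ big, so that there is a chain of length $\omega_1$. Apply Theorem \ref{relations} to $(G^k;X,E,R)$. Some $A_n$ contains representatives of infinitely many members of the chain, and $A_n$ embeds in a substructure $M_n$ which is interpretable in $\Gamma(G)$. Then $(X\cap M_n)/E$ is interpretable in $\Gamma(G)$ and has an infinite chain. It satisfies $\Sigma$ because it is a substructure of $X/E$.

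For the strict order property let $\Sigma$ axiomatize strict partial orders. For SOP$_n$ \cite{Sh500} let $\Sigma$ say that there are no $x_0,\dots,x_{n-1}$ with $R(x_i,x_{i+1})$ for all $i$ modulo $n$.
\end{proof}

This completes the proof of Theorem \ref{main}(2). Since $\Sigma$ may be infinite, the corollary also applies to relations which omit cycles of all lengths. For part (3) we need a criterion for saturation.

\begin{Lemma}\label{saturation}
Let $\lambda$ be uncountable and $G\models T_G$. If $\Gamma(G)$ is $\lambda$-saturated and $\dim Q_s(G)\geq\lambda$ for every active slot $s$, then $G$ is $\lambda$-saturated.
\end{Lemma}
\begin{proof}
Let $B\subseteq G$ have size less than $\lambda$, and let $a$ belong to some $G_1\succ G$. The fibres of $N(\Gamma(G))$ have size at least $\lambda$. So by Fact \ref{structure} there is a chart $e$ of $G$ with domain $\{1\}\cup\Gamma(G)\cup D$, where $|D|<\lambda$ and $B\subseteq\langle e(D)\rangle$. By choosing representatives of the new vertices and using Remark \ref{extend}(2), extend $e$ to a chart $e_1$ of $G_1$ with $a=\mu_m(e_1(u))$.

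Since $N(\Gamma(G))$ is $\lambda$-saturated, it contains a tuple $u'$ with the same type as $u$ over $D$. The entries of $u'$ lie in $N_\infty$. By the assumption on dimensions, $e$ extends to a chart $e'$ of $G$ defined on $u'$. By Proposition \ref{translate}, $\mu_m(e'(u'))$ has the same type as $a$ over $e(D)$, and hence over $B$.
\end{proof}

Recall that $T_0\unlhd^*_1T_1$ if, for all large regular $\lambda$, some theory interprets both in such a way that, in each of its models, the model of $T_0$ is $\lambda$-saturated whenever the model of $T_1$ is \cite{Sh500,MS2}. Keisler's order compares the regular ultrafilters on $\lambda$ which produce $\lambda^+$-saturated ultrapowers. This does not depend on the models chosen \cite{Kei}.

\begin{Thm}\label{keisler}
$T_G$ has an expansion $T_*$ in a countable language such that, in every model of $T_*$ and for every uncountable $\lambda$, the group is $\lambda$-saturated if and only if its graph is. Hence $T_C$ and $T_G$ are equivalent in $\unlhd^*_1$ and in Keisler's order.
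\end{Thm}
\begin{proof}
Let $G$ be big, let $e$ be a full chart, and write $x_v=e(v)$. Vertices of large finite degree can produce new active slots in other models, so we add more structure for them. If $v$ has finite degree $d$, identify its neighbours with $\mathbb Z/d\mathbb Z$ and put $m=\lfloor\log_2d\rfloor$. For each neighbour $u$ let
\[t(v,u)=\prod_{i<m}x_{u+2^i}\in H_v.\]
The differences $2^i-2^j$, for distinct $i,j<m$, are distinct modulo $d$. So the supports of two different $t(v,u)$ have at most one point in common. If $d\geq4^r$, a nontrivial combination of at most $r$ of the $t(v,u)$ therefore has support of size at least $m-(r-1)>r$. Hence it is not a product of at most $r$ members of $E_v$. For each $r$, this conclusion is a first-order statement about the vertices $v$ whose fibre is not contained in $\dom(e)$.

Let $T_*=\Th(G,e,t)$, and let $(G^*,e^*,t^*)\models T_*$ with $\Gamma(G^*)$ $\lambda$-saturated. Let $s$ be an active slot. If its fibre lies in $\dom(e^*)$, then $\dim Q_s(G^*)\geq|\Gamma(G^*)|\geq\lambda$. Otherwise $s$ is a vertex of infinite degree. It has at least $\lambda$ neighbours $u$, and the elements $t^*(s,u)$ are independent in $Q_s(G^*)$ by the previous paragraph. So $G^*$ is $\lambda$-saturated by Lemma \ref{saturation}. The converse holds because $\Gamma(G^*)$ is interpreted in $G^*$.

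This gives the equivalence in $\unlhd^*_1$. For Keisler's order, apply the result to regular ultrapowers of $(G,e,t)$.
\end{proof}

\begin{Cor}\label{groups}
Among the theories of pure groups of exponent $p$ and class $2$ there are
\begin{enumerate}[(1)]
\item for every $n\geq3$, one which has SOP$_n$ and is NSOP$_{n+1}$;
\item for every $k\geq2$, one which is PM$^{(k)}$ and not PM$^{(k+1)}$;
\item infinitely many which are pairwise inequivalent in Keisler's order.
\end{enumerate}
\end{Cor}
\begin{proof}
Theories as in (1) and (2) are given in \cite{Sh500} and \cite{Bai}. Passing to the reduct to a witnessing formula, we may assume that the language is finite and relational. For (3), take the generic clique-free hypergraphs of \cite{MS1}. In each case replace a model by a bi-interpretable nice graph and apply Theorem \ref{main}.
\end{proof}

\section{Non-preservation}

By Section 3, the following completes the proof of Theorem \ref{main2}.

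\begin{Thm}\label{counter}
There is a nice graph $C$, interpretable in $(\Q,<)$, such that $\Th(G(C))$ has MOP and $\Th(C)$ does not.
\end{Thm}
\begin{proof}
Let $H$ be the graph on $\Q^2$ in which $u$ and $v$ are adjacent if $u\nearrow v$ or $v\nearrow u$. Obtain $C$ by subdividing every edge of $H$ once. Then $C$ has no cycles of length less than $6$, and every vertex has at least two neighbours. For $a\neq b$, at most one neighbour of $a$ lies in the star of $b$, so $C$ is nice. It is interpretable in $(\Q,<)$. By Proposition \ref{dlo} and Remark \ref{basic}(2), $\Th(C)$ does not have MOP. Note that two distinct vertices of $H$ are adjacent in $H$ exactly when they have a common neighbour in $C$.

Let $\varphi(x;y)$ say that there are pairwise $\sim$-inequivalent elements $g_1,\dots,g_6$ of type $1^\nu$ such that $xy^{-1}\in g_1\cdots g_6Z$ and, for $i=1,2,3$, the classes of $g_{2i-1}$ and $g_{2i}$ have a common neighbour.

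Fix $m$. For $1\leq i\leq m$ choose an order embedding $h_i:\Q\to\Q\cap(i,i+1)$, and put
\[\beta_i(u^0,u^1)=(h_i(u^0),h_{m+1-i}(u^1)).\]
Each $\beta_i$ is an embedding of $H$ in itself. Their images are disjoint, and no edge of $H$ joins two different images. In $G(C)$, put
\[a_s=b_s=\beta_1(s_1)\cdots\beta_m(s_m)\qquad\text{for }s\in(\Q^2)^m.\]

Suppose that $s$ and $t$ differ in exactly the coordinates $i<j<k$. Modulo $Z$, the factors of $a_sb_t^{-1}$ at the other coordinates cancel. So its support consists of the six vertices $\beta_l(s_l),\beta_l(t_l)$ for $l=i,j,k$. The vertices of $C$ form a basis of $G(C)/Z$. Hence $\varphi(a_s;b_t)$ holds if and only if these six vertices have a perfect matching in $H$, that is, if and only if $s_l$ and $t_l$ are adjacent in $H$ for $l=i,j,k$. This is true for positive pairs and false for negative pairs.
\end{proof}

\begin{Rem}
By Lemma \ref{boolean}, the disjoint union of this $\Th(C)$ with any stable theory still does not have MOP. So the chain in Theorem \ref{main}(1) cannot be replaced by a single set, even if we allow ourselves to add an arbitrary stable structure next to the graph.
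\end{Rem}

\begin{thebibliography}{99}

\bibitem{Ahn} J. Ahn, \emph{Mekler's construction and tree properties}, arXiv:1903.07087.

\bibitem{AK} J. Ahn and J. Kim, \emph{Mekler's construction and the preservation of NCTP and NBTP}, arXiv:2602.22966.

\bibitem{AKL} J. Ahn, J. Kim and J. Lee, \emph{On the antichain tree property}, J. Math. Log. 23 (2023).

\bibitem{Bai} M. Bailetti, \emph{A walk on the wild side: notions of maximality in first-order theories}, arXiv:2409.19236.

\bibitem{Bau} A. Baudisch, \emph{Mekler's construction preserves CM-triviality}, Ann. Pure Appl. Logic 115 (2002), 115--173.

\bibitem{BPT} B. Boissonneau, A. Papadopoulos and P. Touchard, \emph{Mekler's construction and Murphy's law for 2-nilpotent groups}, arXiv:2403.20270.

\bibitem{Che} A. Chernikov, \emph{SOP$_2$ = SOP$_3$}, arXiv:2608.13291.

\bibitem{CH} A. Chernikov and N. Hempel, \emph{Mekler's construction and generalized stability}, Israel J. Math. 230 (2019); arXiv:1708.03724.

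\bibitem{DM} G. Day and S. Mutchnik, \emph{On the notion of a patterning property in model theory}, arXiv:2606.18533.

\bibitem{DS} M. D\v{z}amonja and S. Shelah, \emph{On $\lhd^*$-maximality}, Ann. Pure Appl. Logic 125 (2004), 119--158.

\bibitem{FGHH} Y. Fang, M. G\"o\"os, N. Harms and P. Hatami, \emph{Constant-cost communication is not reducible to $k$-Hamming distance}, arXiv:2407.20204.

\bibitem{FHHH} Y. Fang, L. Hambardzumyan, N. Harms and P. Hatami, \emph{No complete problem for constant-cost randomized communication}, arXiv:2404.00812.

\bibitem{Hod} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Kei} H. J. Keisler, \emph{Ultraproducts which are not saturated}, J. Symbolic Logic 32 (1967), 23--46.

\bibitem{Kim} J. Kim, \emph{$n$-variable theorems for dividing lines characterized by positive consistency-inconsistency configurations, and their applications to preservation problems}, arXiv:2609.36394.

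\bibitem{MS1} M. Malliaris and S. Shelah, \emph{Keisler's order has infinitely many classes}, arXiv:1503.08341.

\bibitem{MS2} M. Malliaris and S. Shelah, \emph{A new look at interpretability and saturation}, arXiv:1709.04899.

\bibitem{Mek} A. H. Mekler, \emph{Stability of nilpotent groups of class 2 and prime exponent}, J. Symbolic Logic 46 (1981), 781--788.

\bibitem{Mut} S. Mutchnik, \emph{On NSOP$_2$ theories}, J. Eur. Math. Soc. 28 (2026).

\bibitem{Ram} N. Ramsey, \emph{Classification theory and the construction of PAC fields}, arXiv:2605.28299.

\bibitem{Sh500} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic 80 (1996), 229--255.

\bibitem{Sh702} S. Shelah, \emph{On what I do not understand (and have something to say), model theory}, Math. Japon. 51 (2000), 329--377.

\end{thebibliography}

\end{document}
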